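# The Lefschetz formula on wedge spaces without heat kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jayasinghe expressed the Lefschetz number of the $L^2$ de Rham or Dolbeault complex of a stratified pseudomanifold as a sum of supertraces on local cohomology. We give a short proof that uses no heat kernel and solves no boundary value problem. It applies to every wedge Dirac complex satisfying the Witt condition, and it shows that the Abel-regularized local supertraces always exist.

## 1. Introduction

Atiyah and Bott [AB] proved the Lefschetz formula for elliptic complexes on closed manifolds. On singular spaces, Goresky and MacPherson [GM] treated intersection homology. Baum [Ba] wrote the local terms of Baum–Fulton–Quart as regularized traces on local rings. Bei [Be] treated $L^2$ complexes with isolated conic singularities.

The general result, for wedge metrics of any depth, is the main theorem of Jayasinghe [J, Theorem 1.4]. It says that for the twisted de Rham and Dolbeault complexes, the supertrace on global cohomology is the sum of the supertraces on local cohomology at the fixed points. The later papers [J2, JTY] build on it.

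To my knowledge the proof in [J] is the only one. It uses:

- the heat kernel of [AGR] on a blown-up heat space, with the pushforward and composition theorems;
- a gluing construction for heat kernels;
- Bessel expansions of the Neumann problems on cones;
- a renormalized McKean–Singer theorem;
- off-diagonal heat estimates up to the boundary.

**What is new.** The proof below uses none of these. It has three steps.

1. Any parametrix with small propagation defines a fixed point index.
2. If the map sends $\overline U$ into $U$, the same parametrix acts on the complex over $U$, because it never reaches $\partial U$. Hopf's trace formula then identifies the index with the supertrace on local cohomology. The other cases follow by continuity, adjoints and products.
3. One resolvent estimate replaces a neighbourhood of a fixed point by its tangent cone.

The only result about analysis on singular spaces that the argument uses is the description of the self-adjoint domain, (W) below. This domain is already needed to state the theorem.

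The use of parametrices goes back to Atiyah–Bott and Toledo [T], and band-limited functional calculus to Cheeger–Gromov–Taylor [CGT]. Step 2 is in the spirit of [GM] and of Ruelle's traces of holomorphic contractions [R]. Abel summation appears in [Ba] and [J2].

## 2. Setting and statement

**Hilbert complexes** [BL]. Let $P$ be a Hilbert complex on $H=\bigoplus H^q$. Then $P+P^*$ is self-adjoint, and bounded functions of $\Delta=(P+P^*)^2$ preserve degree and commute with $P$. In particular $\operatorname{dom}(P+P^*)$ is a core for $P$ and for $P^*$.

A *chain map* is a bounded operator of degree $0$ that preserves $\operatorname{dom}P$ and commutes with $P$. As in [J], cohomology means $\mathcal H=\ker\Delta$. We write $S|\mathcal H$ for the compression of $S$ to $\mathcal H$, and $\operatorname{Str}$ for the alternating sum of traces.

**Wedge spaces.** Let $X$ be a compact normal pseudomanifold of dimension $n$, with a wedge metric and its distance $d$. Let $\widetilde X$ be its resolution and $\rho$ the product of the boundary defining functions. Let $V_j$ be finitely many generators of the edge vector fields. We use the following elementary facts.

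- $\rho V$ is an edge field for every smooth vector field $V$.
- $\sum|V_j\chi|\asymp\rho\,|d\chi|$ for functions $\chi$.
- $V_jx/x$ is bounded for each boundary defining function $x$. Hence $|d\rho|\le C$.
- The volume form is a smooth positive density times powers of boundary defining functions.

A first-order wedge operator has the form $\rho^{-1}(a_0+\sum a_jV_j)$, with the $a_j$ smooth on $\widetilde X$. The space $W=\rho^{1/2}H^1_e$ has the norm
$$\|u\|_W=\|\rho^{-1/2}u\|+\sum\|\rho^{-1/2}V_ju\| .$$

**(W)** *If a wedge Dirac-type operator $D$ on a compact space satisfies the Witt condition (its link operators are invertible), then $D$ is self-adjoint on $\{u\in W: Du\in L^2\}$.*

This is the vertical APS domain of [AGR, Theorems 1 and 4.3]. It is defined there as a graph closure. The proof shows that it is already closed, as recorded in [ABP, footnote 8].

As in [J, §3.3], a *Witt complex* is a Hilbert complex of wedge operators such that $D=P+P^t$ is as in (W) and $P$ is the closure of an operator $\operatorname{dom}D\to L^2$. Here $P^t$ is the formal adjoint. For Dolbeault complexes we normalize $P=\sqrt2\,\bar\partial$.

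**Tangent cones.** A neighbourhood of a singular point $p$ is identified with a neighbourhood of the vertex of
$$\mathcal C=\mathbb R^k_y\times C_x(Z),\qquad g_0=dy^2+dx^2+x^2g_Z .$$
Let $r$ be the distance to the vertex, $U_a=\{r<a\}$, and $\delta_\lambda$ the dilation by $\lambda$. We may take $\rho=x\rho_Z$. As generators we may take the dilation-invariant fields $\rho\partial_x$, $\rho\partial_{y_i}$ and the edge fields of $Z$.

Identify the two $L^2$ spaces near $p$ by a smooth bundle isomorphism. Freezing the coefficients at $x=y=0$ gives operators $P_0$ and $D_0$, homogeneous of degree $-1$, with
$$D-D_0=\rho^{-1}\Big(O(r)+\sum O(r)V_j\Big).\tag{1}$$
At a regular point, $\mathcal C=\mathbb R^n$, $\rho=1$, and $D-D_0=O(r)\partial+O(1)$.

Each ball of $\mathcal C$ embeds, with its operator, in a compact model: a flat torus times a warped suspension of $Z$. All link operators of the model occur in $X$, so (W) applies to it. Cutting off at radii tending to infinity shows that $D_0$ is self-adjoint on
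$$\{u\in L^2\cap W_{\rm loc}: D_0u\in L^2\},$$
with the compactly supported elements as a core. Witt complexes on cones are defined using this domain.

**Maps.** Let $f:X\to X$ be stratum preserving, and suppose it lifts to a local diffeomorphism of $\widetilde X$ respecting the boundary fibrations. A *geometric endomorphism* is a chain map $T=\varphi\circ f^*$ with $\varphi$ a smooth bundle map. Its Lefschetz number is $L(T)=\operatorname{Str}(T|\mathcal H)$.

At a fixed point, $\delta_\varepsilon^{-1}f\delta_\varepsilon$ converges smoothly, on the resolution of $\mathcal C$, to a homogeneous map $f_0$. The point is *simple* if $f_0$ fixes only the vertex. Freezing $\varphi$ gives an operator $T_0$. We check in §5 that $P_0$ is a Witt complex and that $T_0$ is a chain map.

Following the standing assumption of [J, §5.2.6], call the fixed point *split* if
$$\mathcal C=\mathcal C'\times\mathcal C'',\qquad P_0=P'\otimes P'',\qquad T_0=T'\otimes T'',\qquad f_0=f'\times f''.$$
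Here the factors are Witt complexes on cones, and either cone may be a point. We require $r\circ f'\le r$, and that $f''$ be invertible with $r\circ f''\ge r$. Then $T''^*$ is a chain map of the adjoint complex, graded by $-q$, over the non-expanding map $f''^{-1}$.

**Local cohomology.** For a bounded open set $U$, let $P_U$ be the Hilbert complex with domain
$$\{u\in L^2(U):\ Pu\in L^2(U),\ \ \chi u\in\operatorname{dom}P\ \text{ for all }\chi\in\operatorname{Lip}_c(U)\}.$$
Let $\mathcal H(U)$ be its harmonic space. On a cone, the dilations give chain maps $\Lambda_su=e^{-sq}\,u\circ\delta_{e^{-s}}$ in degree $q$, written in homogeneous orthonormal frames. For an endomorphism $S$ over a non-expanding map of a cone, put
$$\ell(S)=\lim_{s\downarrow0}\operatorname{Str}\big(S\Lambda_s\,|\,\mathcal H(U_1)\big).\tag{2}$$

**Theorem.** *Let $T$ be a geometric endomorphism of a Witt complex on $X$, with simple, split fixed points. For $S=T_p'$ and $S=T_p''^*$, the operators in (2) are trace class and the limit exists. Moreover*
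$$L(T)=\sum_{f(p)=p}\ell(T'_p)\;\overline{\ell(T_p''^*)}.$$
*Each number $\ell(S)$ equals:*

*(a) the ordinary supertrace $\operatorname{Str}(S|\mathcal H(U_1))$, if the underlying map sends $\overline{U_1}$ into $U_1$, or if $\mathcal H(U_1)$ is finite dimensional (as for the de Rham complex);*

*(b) the renormalized supertrace of [J, §5.2.5], whenever that is defined.*

For the twisted de Rham and Dolbeault complexes this is [J, Theorem 1.4]. Section 7 compares conventions.

## 3. The fixed point index

In this section $X$ is compact or a cone. We only assume that $P$ is a Hilbert complex of first-order operators with bounded symbol, and that bounded Lipschitz functions $\chi$ preserve its domain. Then $[P,\chi]$ is a bounded bundle map, which vanishes where $\chi$ is locally constant.

Let $T$ be a chain map *covering* a continuous map $f$, meaning that $T\chi=(\chi\circ f)T$ for bounded Borel functions $\chi$.

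An operator $S$ has *propagation* $\le t$ if $1_YS1_{Y'}=0$ whenever $d(Y,Y')>t$. It is *locally trace class* if $1_YS$ and $S1_Y$ are trace class for bounded $Y$. A *$t$-parametrix* is a pair of bounded operators $K,R$, of degrees $-1,0$ and propagation $\le t$, that preserve $\operatorname{dom}P$ and satisfy
$$PK+KP=1-R,\qquad R\text{ locally trace class}.$$
The remainder $R$ is then a chain map. We assume that $t$-parametrices exist for all $t>0$; §4 constructs them.

**Lemma 1 (Hopf's formula).** *A trace class chain map $S$ of any Hilbert complex satisfies $\operatorname{Str}S=\operatorname{Str}(S|\mathcal H)$. In particular $\operatorname{Str}S=0$ if $S=PQ+QP$ on $\operatorname{dom}P$, with $Q$ bounded and preserving $\operatorname{dom}P$.*

*Proof.* Write $H^q=\mathcal H^q\oplus H^q_{\rm ex}\oplus H^q_{\rm co}$, where the last two summands are the closures of the ranges of $P$ and $P^*$. Let $E_j$ be the spectral projection of $\Delta$ for $[1/j,j]$. Then $P$ is a bounded isomorphism $E_jH^q_{\rm co}\to E_jH^{q+1}_{\rm ex}$, and it intertwines the compressions of $S$ to these spaces. Letting $j\to\infty$ gives
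$$\operatorname{Tr}(S|H^q_{\rm co})=\operatorname{Tr}(S|H^{q+1}_{\rm ex}).\tag{3}$$
These terms cancel in the supertrace. Finally, $PQ+QP$ maps $\mathcal H$ into $H_{\rm ex}$. ∎

**Lemma 2.** *Let $S$ be locally trace class with propagation $\le t$. Let $b$ be a bounded bundle map supported in a compact set $Y$ on which $d(\xi,f\xi)>t$. Then $\operatorname{Tr}(bTS)=0$.*

*Proof.* Partition $Y$ into finitely many Borel sets $Y_j$ such that $F_j=\overline{f(Y_j)}$ satisfies $d(F_j,Y_j)>t$. Then
$$\operatorname{Tr}(1_{Y_j}bTS)=\operatorname{Tr}(b1_{Y_j}T\,1_{F_j}S1_{Y_j})=0.\qquad∎$$

**Lemma 3.** *Let $U$ be bounded and open, with $d(\xi,f\xi)>2t$ on $\partial U$. Then*
$$\nu(T,U)=\operatorname{Str}(1_UTR)$$
*is the same for all $t$-parametrices. This index has the following properties.*

1. *It depends only on which fixed points lie in $U$, and it is additive over disjoint sets. If $X$ is compact, $\nu(T,X)=L(T)$.*
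2. *It is invariant under isomorphisms of complexes covering bi-Lipschitz maps.*
3. *If $T_s\to T$ weakly with bounded norms, and $f_s\to f$ uniformly on $\overline U$, then $\nu(T_s,U)\to\nu(T,U)$.*
4. *$\nu(T'\otimes T'',U'\times U'')=\nu(T',U')\,\nu(T'',U'')$.*
5. *If $f$ is a homeomorphism, $\nu(T^*,U)=\overline{\nu(T,f^{-1}U)}$.*

*Proof.* Choose a compact neighbourhood $Y$ of $\partial U$ on which $d(\xi,f\xi)>2t$, and a Lipschitz function $\chi$ equal to $1_U$ outside $Y$. By Lemma 2 we may replace $1_U$ by $\chi$. Given two parametrices, put $Q=R_1K_2-K_1R_2$. Then $PQ+QP=R_1-R_2$, so
$$P(\chi TQ)+(\chi TQ)P=[P,\chi]TQ+\chi T(R_1-R_2).$$
Both terms on the right are trace class. Their sum has supertrace zero by Lemma 1, and the first has supertrace zero by Lemma 2. This proves independence.

The first two claims in (1) follow from Lemma 2 with $t$ small. The last is Lemma 1, since $T-TR$ maps $\mathcal H$ into $H_{\rm ex}$. For (2), transport the parametrix. For (3), note that $\nu(T_s,U)=\operatorname{Str}(T_s\cdot R1_U)$ and that $R1_U$ is trace class.

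For (4), use the parametrix $K'\otimes1+(-1)^{\deg}R'\otimes K''$, whose remainder is $R'\otimes R''$. For (5), use $(K^*,R^*)$ and
$$\operatorname{Str}(RT1_U)=\operatorname{Str}(T1_UR)=\operatorname{Str}(1_{f^{-1}U}TR).\qquad∎$$

The next proposition replaces all the analysis of Neumann problems.

**Proposition 4.** *If $f(\overline U)\subset U$, then $T|\mathcal H(U)$ is trace class and $\operatorname{Str}(T|\mathcal H(U))=\nu(T,U)$.*

*Proof.* Take $t$ small, and choose $\chi\in\operatorname{Lip}_c(U)$ equal to $1$ within distance $2t$ of $F=f(\overline U)$. Since $1_UT=1_UT1_F$, each $S\in\{1,K,R\}$ satisfies
$$1_UTS(1-\chi)=0,\qquad 1_UTS[P,\chi]=0 .$$
The operators $(TS)_U=1_UTS\chi$ on $L^2(U)$ preserve $\operatorname{dom}P_U$. By the second identity, $T_U$ and $(TR)_U$ are chain maps, and
$$T_U-(TR)_U=P_U(TK)_U+(TK)_UP_U .$$
So they have the same compression to $\mathcal H(U)$. By the first identity, $(TR)_U$ is trace class with supertrace $\nu(T,U)$. Apply Lemma 1 to it. ∎

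## 4. Parametrices

Now let $P$ be a Witt complex on a compact space or a cone.

**Domains.** Let $Q$ be $P$ or $D$. Suppose that $u\in\rho^{1/2}L^2$ has compact support in $X$, that $Qu\in\rho^{-1/2}L^2$, and that $v\in W_{\rm loc}$. Then
$$\langle Qu,v\rangle=\langle u,Q^tv\rangle.\tag{4}$$
To see this, multiply $v$ by $\eta(j\rho)$, where $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. The commutator term is at most $C\int_{\rho\le2/j}|u||v|/\rho$, which tends to $0$.

By (4), $D\subset P+P^*$. Both operators are self-adjoint, so they are equal. Bounded Lipschitz functions preserve $W_{\rm loc}$, hence $\operatorname{dom}D$, hence $\operatorname{dom}P$. Since $P=P^{**}$, (4) also gives
$$u\in\rho^{1/2}L^2\text{ compactly supported},\quad Pu\in L^2\quad\Longrightarrow\quad u\in\operatorname{dom}P.\tag{5}$$

Write $\mathcal S_m$ for the Schatten classes and $\|\cdot\|_m$ for their norms. Fix $m=3n+1$.

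**Lemma 5.**

1. *$e^{itD}$ has propagation $\le|t|$.*
2. *Let $G=(D+i)^{-1}$, and let $b$ be a bounded bundle map with compact support. Then $bG\in\mathcal S_m$ and $bG^m\in\mathcal S_1$.*
3. *Let $\phi$ be an even Schwartz function with $\phi(0)=1$ and $\operatorname{supp}\hat\phi\subset[-t,t]$. Then $\phi(D)$ is the remainder of a $t$-parametrix.*

*Proof.* (1) This is the usual weighted energy estimate. Let $h$ be bounded and $1$-Lipschitz, let $\lambda>0$, and put $u_t=e^{itD}u$ with $u\in\operatorname{dom}D$. Then
$$\Big|\frac d{dt}\|e^{\lambda h}u_t\|^2\Big|=|\langle[D,e^{2\lambda h}]u_t,u_t\rangle|\le2\lambda\|e^{\lambda h}u_t\|^2 .$$
So $\|e^{\lambda h}u_t\|\le e^{\lambda|t|}\|e^{\lambda h}u\|$, and by density this holds for all $u\in L^2$. Take $h=\min(d(\cdot,\operatorname{supp}u),|t|+1)$ and let $\lambda\to\infty$.

(2) Consider $u\in W$ with support in a fixed compact set. After multiplying by powers of boundary defining functions, we may assume that the volume form is a smooth positive density. Then $\rho u$ lies in the ordinary Sobolev space $H^1$ of the resolution, with norm at most $C\|u\|_W$.

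The embedding $H^1\to L^2$ has singular values $O(j^{-1/n})$. So on a subspace of codimension at most $j$, Hölder's inequality gives
$$\|u\|\le\|\rho u\|^{1/3}\|\rho^{-1/2}u\|^{2/3}\le Cj^{-1/(3n)}\|u\|_W .$$
Choose $\chi\in\operatorname{Lip}_c$ with $b\chi=b$. By (W) and the closed graph theorem, $\chi G:L^2\to W$ is bounded. Hence $bG\in\mathcal S_m$. The identity
$$bG^k=bG\,\big(\chi G^{k-1}+[D,\chi]G^{k-1}G\big)$$
now gives $bG^k\in\mathcal S_{m/k}$ for $k\le m$, by induction.

(3) Define $g$ by $g(\lambda^2)=(1-\phi(\lambda))/\lambda^2$, and put $K=P^*g(\Delta)$. It maps $H$ into $\operatorname{dom}P$, and $PK+KP=1-\phi(D)$. Also, $K$ is the degree $-1$ part of $(1-\phi(D))/D$. Both this operator and $\phi(D)$ are superpositions of the $e^{i\tau D}$ with $|\tau|\le t$, so they have propagation $\le t$. By (2), $\phi(D)$ is locally trace class. ∎

## 5. Passing to the tangent cone

**Proposition 6.** *At a simple fixed point, $P_0$ is a Witt complex, $T_0$ is a chain map, and $\nu(T,U_a)=\nu(T_0,U_1)$ for small $a$.*

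*Proof.* **Step 1: a resolvent estimate.** Let $\sigma=\varepsilon^{4/5}$. Let $\chi$ be supported in $U_\sigma$, equal to $1$ on $U_{\sigma/2}$, and satisfy $|d\chi|\le C/\sigma$. For unit vectors $u',v'$, put
$$u=(\varepsilon D_0+i)^{-1}u',\qquad v=(\varepsilon D-i)^{-1}v' .$$
By (4),
$$\big\langle\big((\varepsilon D+i)^{-1}\chi-\chi(\varepsilon D_0+i)^{-1}\big)u',v'\big\rangle=\varepsilon\langle(D_0-D)\chi u,v\rangle-\varepsilon\langle[D_0,\chi]u,v\rangle .$$
The last term is $O(\varepsilon/\sigma)=O(\varepsilon^{1/5})$.

By (W) on $X$, we have $\|v\|_W\le C/\varepsilon$. At a singular point, apply (W) on the unit ball of the cone and dilate by $\sigma$. This gives
$$\|\chi u\|_W\le C\sigma^{-1/2}\big(\sigma\|D_0\chi u\|+\|\chi u\|\big)\le C\sigma^{1/2}/\varepsilon .$$
So by (1), the first term is at most
$$C\varepsilon\sigma\|\chi u\|_W\|v\|_W\le C\sigma^{3/2}/\varepsilon=C\varepsilon^{1/5}.$$
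At a regular point it is at most $C\varepsilon(\sigma\|D_0\chi u\|+1)\le C\sigma$, which is smaller.

Thus $\chi$ intertwines the Cayley transforms of $\varepsilon D_0$ and $\varepsilon D$ up to $O(\varepsilon^{1/5})$. These are unitary, so it intertwines their $j$-th powers up to $O(|j|\varepsilon^{1/5})$. A Schwartz function $\psi$ is a series $\sum_{j\in\mathbb Z}c_j\big(\frac{\lambda-i}{\lambda+i}\big)^j$ with rapidly decreasing coefficients. Therefore
$$\|\psi(\varepsilon D)\chi-\chi\psi(\varepsilon D_0)\|\le C_\psi\,\varepsilon^{1/5}.\tag{6}$$

**Step 2: the tangent complex.** For even $\psi$, the operator $\psi(\varepsilon D)$ preserves degree. Dilating (6) by $1/\varepsilon$ and letting $\varepsilon\to0$ shows that $\psi(D_0)$ does too. So $\operatorname{dom}D_0$ is graded, and $P_0$ maps it into $L^2$. The closure of $P_0$ is the direct sum of the bounded complexes on the spectral subspaces $\{j\le D_0^2<j+1\}$. It is therefore a Witt complex.

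Let $T_\varepsilon$ be the conjugate of $T$ by the unitary dilation by $1/\varepsilon$. On each fixed ball these operators have norm at most $\|T\|$, and they converge to $T_0$ on test sections. So $T_0$ is bounded, $T_\varepsilon\to T_0$ weakly on balls, and $P_0T_0=T_0P_0$ on the regular part. Since $\rho\circ f_0\asymp\rho$ and $r\circ f_0\asymp r$, (5) shows that $T_0$ maps the compactly supported elements of $\operatorname{dom}D_0$ into $\operatorname{dom}P_0$. These form a core, so $T_0$ is a chain map.

**Step 3: convergence of traces.** Fix an even $\psi$ with $\psi(0)=1$ and $\operatorname{supp}\hat\psi\subset[-1,1]$. Put $N=7m$ and $\phi=\psi^N$. Then $\phi(\varepsilon D)$ is the remainder of an $N\varepsilon$-parametrix.

The map $f_0$ has no fixed point on the compact set $\{r=1\}$, and $\delta_\varepsilon^{-1}f\delta_\varepsilon\to f_0$ uniformly there. So for some $c>0$, both $f_0$ and $f$ (near $p$) move each point $\xi$ by at least $c\,r(\xi)$. Fix $M>2N/c$. By Lemma 3, for small $\varepsilon$,
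$$\nu(T,U_a)=\operatorname{Str}\big(1_{U_{M\varepsilon}}T\phi(\varepsilon D)1_{U_{M\varepsilon}}\big),\qquad \nu(T_0,U_1)=\operatorname{Str}\big(1_{U_M}T_0\phi(D_0)1_{U_M}\big).\tag{7}$$

Choose $M'$ so that $U_{M'\varepsilon}$ contains the $N\varepsilon$-neighbourhood of $U_{M\varepsilon}$ in both metrics. Put
$$S=\psi(\varepsilon D)1_{U_{M'\varepsilon}},\qquad S_0=\psi(\varepsilon D_0)1_{U_{M'\varepsilon}} .$$
By (6) and finite propagation, $\|S-S_0\|\le C\varepsilon^{1/5}$. By Lemma 5(2), $\|S\|_m\le C/\varepsilon$. The Schatten norms of $S_0$ are finite, and by dilation they do not depend on $\varepsilon$. Hence
$$\|S-S_0\|_N^N\le\|S-S_0\|^{6m}\,\|S-S_0\|_m^m\le C\varepsilon^{m/5}\to0 .$$
By Hölder's inequality, $\|S^N-S_0^N\|_1\to0$.

On sections supported in $U_{M\varepsilon}$, finite propagation gives $S^N=\phi(\varepsilon D)$ and $S_0^N=\phi(\varepsilon D_0)$. So we may replace $D$ by $D_0$ in the first formula of (7), with error $o(1)$. After dilation this reads
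$$\nu(T,U_a)=\operatorname{Str}\big(1_{U_M}T_\varepsilon\,\phi(D_0)1_{U_M}\big)+o(1).$$
Since $T_\varepsilon\to T_0$ weakly on balls and $\phi(D_0)1_{U_M}$ is trace class, the right side tends to $\nu(T_0,U_1)$. ∎

## 6. Proof of the theorem

On a cone, write $\nu(S)=\nu(S,U_1)$. Lemma 3(1), Proposition 6 and Lemma 3(4),(5) give
$$L(T)=\sum_p\nu(T_{0,p})=\sum_p\nu(T_p')\,\overline{\nu(T_p''^*)} .\tag{8}$$
Let $S$ be $T_p'$ or $T_p''^*$. It covers a non-expanding map that fixes only the vertex. For $s>0$, the chain map $S\Lambda_s$ covers a map sending $\overline{U_1}$ into $U_1$. Also $\Lambda_s\to1$ strongly. Proposition 4 and Lemma 3(3) therefore give
$$\operatorname{Str}\big(S\Lambda_s|\mathcal H(U_1)\big)=\nu(S\Lambda_s)\longrightarrow\nu(S).$$
So $\ell(S)=\nu(S)$, which proves the formula.

Assertion (a) is Proposition 4 in the first case, and follows from $\Lambda_s\to1$ in the second.

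For (b), recall the definition in [J, §5.2.5]. In degree $q$ one writes, in a homogeneous frame,
$$\Delta=-\partial_r^2-\frac{\alpha}{r}\partial_r+\frac1{r^2}\Delta_{\rm link},$$
with a constant $\alpha=\alpha_q$. One takes an orthonormal basis $h_i$ of $\mathcal H^q(U_1)$ with $\Delta_{\rm link}h_i=\mu_ih_i$, where $\mu_i\ge0$, and $\mu_i\to\infty$ if the basis is infinite. The weighted trace is
$$F_q(s)=\sum_ie^{-s\sqrt{\mu_i}}\langle Sh_i,h_i\rangle .$$
The renormalized supertrace is $\sum(-1)^qF_q(0)$. It is defined when such bases exist and each $F_q$ continues regularly to $s=0$. We show that then $\operatorname{Tr}(S\Lambda_s|\mathcal H^q(U_1))\to F_q(0)$.

The equation $\Delta h_i=0$ is an Euler equation in $r$, with exponents
$$\tfrac{1-\alpha}2\pm\sqrt{\mu_i+\beta^2},\qquad \beta=\tfrac12|1-\alpha| .$$
For large $i$, square integrability excludes the minus sign. Any finite set of indices contributes the same limit to both traces, so we may discard it. We may thus assume that $\mu_i\ge1$ and that, for a constant $c$,
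$$\operatorname{Tr}(S\Lambda_s|\mathcal H^q(U_1))=e^{-cs}G_q(s),\qquad G_q(s)=\sum_ie^{-s\sqrt{\mu_i+\beta^2}}\langle Sh_i,h_i\rangle .$$
For $s>0$ this series converges absolutely, by Proposition 4. Hence so does $F_q(s)$.

Now use the classical Laplace transform [AS, §29.3]
$$e^{-s\lambda}-e^{-s\sqrt{\lambda^2+\beta^2}}=\beta s\int_s^\infty e^{-\tau\lambda}\,\frac{J_1(\beta\sqrt{\tau^2-s^2})}{\sqrt{\tau^2-s^2}}\,d\tau ,$$
together with $|J_1(z)|\le z/2$ for $z\ge0$. This gives
$$|F_q(s)-G_q(s)|\le\tfrac12\beta^2s\int_s^\infty|F_q(\tau)|\,d\tau .$$
The right side is $O(s)$, since $F_q$ is bounded near $0$ and decays exponentially. This proves (b). ∎

## 7. Conventions and consequences

**The local domain.** The Neumann complex of [J, §5.2.3] is the graph closure of $\{u\in\rho^{1/2}L^2(U_1):Pu\in L^2\}$. By (5), it is contained in $P_{U_1}$. It contains all restrictions of elements of $\operatorname{dom}P$, because $\operatorname{dom}D$ is a core. Any $u\in\operatorname{dom}P_{U_1}$ is the graph limit of the sections $\Lambda_su$, which are such restrictions. So the two complexes coincide. The same argument applies to $P^*$.

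**Signs.** In [J] the adjoint complex is graded by $q_{\max}-q$, which produces a factor $(-1)^{q_{\max}}$. Our complex conjugate, which is left implicit there, appears because $T^*$ is the Hilbert space adjoint.

**The de Rham complex.** On a Witt space, $d$ has a unique closed extension, the same for all wedge metrics [C]. After the links are scaled, it is a Witt complex in our sense [ALMP]. Scaling is a quasi-isometry, so it affects neither $L$, nor $\nu$, nor the existence of parametrices. The theorem therefore holds for every wedge metric.

**The tangent map.** In coordinates,
$$f_0(y,x,z)=\big(\Gamma y+x\gamma(z),\ xA(z),\ B(z)\big).$$
In [J] the tangent complex is a product over $\mathbb R^k\times C(Z)$, and the term $x\gamma$ is omitted. For pullbacks of twisted forms, this changes neither simplicity nor the index. Indeed, conjugation by $(y,x,z)\mapsto(\lambda y,x,z)$ replaces $\gamma$ by $\lambda\gamma$. By Lemma 3(2),(3), the index is constant for $\lambda>0$ and continuous at $\lambda=0$.

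**Regularity in each degree.** In (b), one cannot allow poles of different $F_q$ to cancel. Take the Dolbeault complex of $\mathbb C^*_w\times E_z$, where $E$ is an elliptic curve, with the conic metric $|dw|^2+|w|^2|dz|^2$. Let $f$ be a nontrivial translation of $E$. The nonconstant Fourier modes on $E$ are acyclic. The space $\mathcal H(U_1)$ has the basis $w^k$ $(k\ge-1)$ and $w^k\,d\bar z$ $(k\ge0)$, on which $f^*$ acts trivially. In the frame with $\alpha=1$ one finds $F_0=F_1=(1-e^{-s})^{-1}$, so $F_0-F_1=0$. The supertrace in (2), however, is $e^s$, which tends to $1$.

**The heat formulas of [J].** Theorem 1.1 of [J] is identity (3) for $S=Te^{-t\Delta}$.

For Theorem 1.2, multiply the Fourier transform of $e^{-t\lambda^2}$ by a fixed even cutoff with small support, equal to $1$ near $0$. This writes $e^{-t\lambda^2}=\phi_t+e_t$, where $e_t\to0$ in the Schwartz topology as $t\to0$. Lemmas 3 and 5 give
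$$\lim_{t\to0}\operatorname{Str}(1_UTe^{-t\Delta})=\nu(T,U).$$
By Proposition 6, the local heat supertrace thus depends only on the tangent data. If these form a product over $\mathbb R^k\times C(Z)$, it factors by Lemma 3(4). The Euclidean factor is the Gaussian integral $\operatorname{str}\varphi/|\det(1-\Gamma)|$. On $C(Z)$, with heat kernel $k_\tau$, the substitution $\tau=t/x^2$ gives the other factor:
$$\lim_{t\to0}\int_t^\infty\!\!\int_Z\operatorname{str}\big(\varphi\,k_\tau(A(z),B(z);1,z)\big)\,d{\rm vol}_Z\,\frac{d\tau}{2\tau}.$$

**Spin$^c$ complexes.** The theorem applies to two-term Dirac complexes. By (7), the index depends only on $D_0$, $T_0$ and the parity of the grading. So when the tangent data are those of a Dolbeault complex graded by parity, the local term is the Dolbeault one. This is the spin$^c$ formula of [J, §7.2.5]. For other Dirac operators our local complex is $P_U$. We make no claim about the boundary conditions that [J] proposes on non-integrable cones.
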